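\documentclass[twocolumn,secnumarabic,amssymb,nobibnotes,aps,amsmath]{revtex4-1}
\begin{document}
\title{Classifying and counting the stable topologies of a dynamic network of FitzHugh-Nagumo systems}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
We study FitzHugh-Nagumo neurons that are rewired periodically, with two neurons linked exactly when their distance exceeds a threshold $\beta$. Stable topologies with up to three clusters are known from simulations of ten neurons. We treat every network size $N$ rigorously, for sufficiently separated time scales and bounded total coupling. For non-resonant rewiring, every topological fixed point of spiking neurons is a complete multipartite graph, and explicit thresholds $\beta_2>\beta_3>\cdots$ limit the number of parts. For $\beta_{k+1}<\beta<\beta_k$ the number of coexisting stable topologies is $k^N/k!$, up to an exponentially small relative error. We prove this for $k=2,3,4,5$ at the excitability used in the simulations, and for every large $k$ at nearby excitabilities. The proofs use a phase reduction that holds at fixed coupling strength, uniformly in $N$.
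\end{abstract}
\maketitle

\section{Introduction}
In many networks the links respond to the states of the nodes, so that the topology is itself an outcome of the dynamics \cite{review}. Such networks are often multistable. Their cluster states have been analysed for phase oscillators with plastic weights \cite{Berner,Feketa}, and adaptive FitzHugh-Nagumo (FHN) networks continue to be explored numerically \cite{Provata}. A basic question for any rewiring rule is which graphs it can sustain and how many of them coexist.

Resmi and Ambika \cite{RA} introduced a rule that links distant FHN neurons and unlinks close ones. For ten neurons they observed convergence to the empty graph and to complete bipartite and tripartite graphs, which they called topological fixed points. Convergence was most frequent for thresholds from $0.2$ to $0.7$, while at threshold $1$ the graph could keep switching. The closest rigorous work that we know is that of Ashwin, Bick and Poignard. They realise prescribed interaction graphs stably by designing a phase coupling function with dead zones \cite{ABP1}, and show how dead zones can arise in relaxation oscillators \cite{ABP2}. Here the neuron and the coupling are given, and the graphs have to be found.

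On static networks, stable antiphase states of relaxation oscillators with short spikes are known for excitatory \cite{KS} and electrical \cite{BR} coupling. States with more clusters have been studied in Refs.~\cite{MB,Kori}, and phase waves of the FHN medium in Ref.~\cite{Avery}. Izhikevich \cite{Izh} derived the phase equations of relaxation oscillators. His reduction takes the coupling to be weak compared with the ratio $\epsilon$ of the time scales (see also Ref.~\cite{ABP2}). In the model of Ref.~\cite{RA} the two are of the same order.

In this paper we prove that the phase equations still decide the existence and stability of clusters in that regime, with errors independent of the number $N$ of neurons. We then classify the topological fixed points and find explicit thresholds $\beta_k$ above which $k$ clusters are impossible. For $k=2,3,4,5$ at the excitability of Ref.~\cite{RA}, and for all large $k$ at nearby values, these thresholds are sharp and the number of stable topologies for $\beta_{k+1}<\beta<\beta_k$ is asymptotic to $k^N/k!$. We also stabilise every complete multipartite graph with two to five parts, however unequal. All results are for sufficiently small $\epsilon$. No simulations are used, and the decimals below are values of elementary functions.

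\section{Evolving topology under a distance threshold}
With $f(x)=x-x^3/3$ and $0<a<1$, the network of Ref.~\cite{RA} is
\begin{equation}
\epsilon\dot x_i=f(x_i)-y_i+\kappa J_i,\qquad \dot y_i=x_i+a,
\label{net}
\end{equation}
where $J_i=\sum_jc_{ij}(x_j-x_i)$, $c_{ij}=A_{ij}/N$ and $\kappa=\epsilon KN$. Here $K$ is the coupling strength and $A$ is the adjacency matrix. We fix an arbitrary $\Lambda$ and assume
\[
0<KN\le\Lambda ,
\]
so that $\kappa=O(\epsilon)$. Any fixed pair $K,N$ is covered. The rewiring has three steps.
\begin{enumerate}
\item At each multiple of $\tau$, measure the Euclidean distances $\delta_{ij}$ between the states $(x_i,y_i)$.
\item Set $A_{ij}=1$ if $\delta_{ij}>\beta$, and $A_{ij}=0$ otherwise.
\item Hold $A$ fixed for the next interval $\tau$.
\end{enumerate}

We consider spiking solutions, meaning that every $x_i$ exceeds $3/2$ at arbitrarily late times. A graph is a \emph{topological fixed point} if $A$ is eventually equal to it along some spiking solution, which need not be periodic. A graph is a \emph{stable topology} if Eq.~\eqref{net} on that graph has an exponentially orbitally stable spiking periodic solution along which, at all times, $\delta_{ij}>\beta$ on links and $\delta_{ij}<\beta$ elsewhere. The rule returns the same graph throughout a tube around such an orbit. A stable topology is therefore kept forever by an open set of initial states, for every $\tau$.

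As $\epsilon\to0$, an isolated neuron follows a singular cycle $\gamma(t)$, whose voltage we call $X(t)$. At $t=0$ it jumps from $x=-1$ to $2$ along $y=-2/3$. It follows the upper branch of $y=f(x)$ to $x=1$, jumps to $-2$ along $y=2/3$, and returns to $-1$ on the lower branch. On the lower branch put $p=-X$. The speed $\dot X$ is the decreasing function
\[
w(p)=\frac{p-a}{p^2-1},
\]
and the time left before firing is
\[
s(p)=\frac{(p-1)(p+1+2a)}2-(1-a^2)\ln\frac{p-a}{1-a}.
\]
Its inverse $p(s)$ is increasing and concave. The spike duration and the period are
\[
D=\frac32-a-(1-a^2)\ln\frac{2+a}{1+a},\qquad T=D+s(2),
\]
and $D<T/2$. Table~\ref{tab} gives the values needed at $a=0.95$, the excitability of Ref.~\cite{RA}.

\begin{table}
\caption{\label{tab}Rounded values of $s(p)$ at $a=0.95$, where $D=0.5096$ and $T=2.6628$.}
\begin{ruledtabular}
\begin{tabular}{cccccc}
$p$&$s$&$p$&$s$&$p$&$s$\\ \hline
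1.04&0.0215&1.30&0.4403&1.69&1.3208\\
1.05&0.0312&1.35&0.5410&1.70&1.3460\\
1.10&0.0929&1.40&0.6458&1.80&1.6038\\
1.20&0.2531&1.50&0.8662&1.82&1.6567
\end{tabular}
\end{ruledtabular}
\end{table}

We use the classical convergence to the singular cycle \cite{MR}. The isolated neuron has a periodic orbit $\gamma_\epsilon\to\gamma$ with period $T_\epsilon\to T$. For a neuron with bounded state and any input of size $O(\epsilon)$ in place of $\kappa J_i$, we have the following \emph{tracking property}. If $x\ge3/2$ at some instant, then after a bounded time the neuron stays within $o(1)$ of $\gamma$, jump segments included. Solutions that start within $o(1)$ of $\gamma$ converge along subsequences to some $\gamma(t+\phi)$. On bounded intervals this convergence is uniform for $y$, and uniform away from the jump instants for $x$.

The input does not affect the usual argument. Wherever $|f(x)-y|$ exceeds a fixed small number, $x$ moves towards a stable root at a speed of order $1/\epsilon$, while $y$ has bounded speed. The neuron is thus held near an outer branch until $y$ passes the fold value. It passes that value at the nonzero rate $a\pm1$ and then crosses to the other branch.

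Every solution of the rewired network eventually has inputs $O(\epsilon)$, uniformly in $N$. To see this, take $\epsilon\le1$ and $\kappa\le1/2$, and put
\[
\mathcal E_i=\tfrac12\epsilon x_i^2+\tfrac12y_i^2+2\epsilon x_i\psi_i,\qquad \psi_i=\frac{y_i}{\sqrt{1+y_i^2}}.
\]
Differentiation gives, with an absolute constant $C$,
\[
\dot{\mathcal E}_i\le C-\tfrac14x_i^4-|y_i|+\kappa(x_i+2\psi_i)J_i.
\]
Since $\sum x_iJ_i\le0$ and $\sum|J_i|\le2\sum|x_i|$, the sum $\sum\mathcal E_i$ decreases outside a compact set. Hence $\bar x=\limsup_{t\to\infty}\max_i|x_i|$ is finite. Eventually $|\kappa J_i|\le\bar x+1$, so that
\[
\dot{\mathcal E}_i\le C(1+\bar x^{4/3})-\tfrac18x_i^4-|y_i|.
\]
This gives $\limsup|y_i|\le C(1+\bar x^{4/3})$. The voltage equation then gives $\bar x^3\le C(1+\bar x^{4/3})$. Thus all states are eventually bounded by an absolute constant.

\section{Analysis}
We now freeze a complete $k$-partite graph with part sizes $n_l$. A cluster solution is one in which the nodes of each part share a state. We call phases $\phi_1,\dots,\phi_k$ \emph{regular} if no two differ by $0$ or $\pm D$ modulo $T$, so that the $2k$ jump instants are distinct. The phase of the part containing node $i$ is also written $\phi_i$.

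With $U=X+a$, define
\begin{equation}
H(\phi)=\oint\,[X(t+\phi)-X(t^-)]\;d\frac1{U(t)}.
\label{H}
\end{equation}
The measure $d(1/U)$ has density $Z=1/[(X^2-1)U]$ on the branches and an atom at each jump. It is the phase response of Ref.~\cite{Izh} for this neuron. For $\phi\ne0,\pm D$ the functions $X(t+\phi)$ and $U(t)$ have no common jump, and
\begin{equation}
H'(\phi)=\oint Z(t)\,dX(t+\phi)+\sum_{t_*}\Big[\frac1U\Big]_{t_*}\dot X(t_*+\phi),
\label{Hp}
\end{equation}
where the bracket is the jump at $t_*=0$ or $D$. Both $H$ and $H'$ are continuous in $(\phi,a)$ there.

\emph{The linear estimate.} Take any sequence of cluster solutions with $\epsilon\to0$, in which $N$ and $K$ may vary. Suppose that their initial points tend to $\gamma(\phi_l)$ with regular phases, that no jump occurs at $t=0$, and that the $\dot x_i(0)$ are bounded. We follow them up to a time $t_1\to T$. Put
\[
u_i=x_i+a,\quad v_i=\dot x_i,\quad b_i=1-x_i^2-\kappa\sum_jc_{ij}.
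\]
Then
\begin{equation}
\epsilon\dot v_i=b_iv_i-u_i+h_i,\qquad h_i=\kappa\sum_jc_{ij}v_j.
\label{v}
\end{equation}
A variation $(\xi_i,\eta_i)$ of the solution, together with a variation $\vartheta\kappa$ of $\kappa$, obeys
\[
\epsilon\dot\xi_i=b_i\xi_i-\eta_i+g_i,\qquad\dot\eta_i=\xi_i,
\]
where $g_i=\kappa\sum_jc_{ij}\xi_j+\kappa\vartheta J_i$. Away from the jumps we use the time shift $\alpha_i=\eta_i/u_i$ and the remainder $\chi_i=\xi_i-\alpha_iv_i$.

In the maximum norm, let $|\alpha(0)|,|\chi(0)|,|\vartheta|\le1$, and put $\mu=\kappa+\epsilon|\chi(0)|$. We shall prove
\begin{align}
\alpha_i(t_1)={}&\alpha_i(0)+\kappa\sum_jc_{ij}\big\{\vartheta H(\phi_j-\phi_i)\nonumber\\
&+H'(\phi_j-\phi_i)[\alpha_j(0)-\alpha_i(0)]\big\}\nonumber\\
&+o(\kappa)+O(\epsilon|\chi(0)|),\nonumber\\
\chi_i(t_1)={}&O(\mu).
\label{est}
\end{align}
The weights enter the error bounds only through $\sum_jc_{ij}\le1$, so these bounds are uniform in $N$.

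The proof repeatedly uses an \emph{averaging rule}, which follows from variation of constants. If $\epsilon\dot Y=bY+B$ with $b<0$, then $Y(t)$ is a weighted average of $Y(t_0)$ and the values of $-B/b$ on $[t_0,t]$. If $b\le-c$, the weight of $Y(t_0)$ is at most $e^{-c(t-t_0)/\epsilon}$, and $c\int|Y|\le\epsilon|Y(t_0)|+\int|B|$.

\emph{The underlying solution.} Fix a small $\rho<(1-a)/2$ and surround each jump instant $t_*$ by the window $|t-t_*|\le\rho^2$. The windows are disjoint. We let $\epsilon\to0$ before $\rho\to0$, and write $O_\rho$ when a constant depends on $\rho$. A node is \emph{quiet} outside its own two windows.

By tracking, $\epsilon v_i=f(x_i)-y_i+O(\epsilon)$ is bounded, and it tends to zero while $i$ is quiet. Hence $h_i$ is bounded, and it tends to zero in the windows of $i$. For a quiet node, $b_i$ is negative and bounded away from zero.

We divide an upward window into the \emph{approach}, up to $x_i=-1+\rho$, the \emph{flight}, up to $x_i=3/2$, and the \emph{landing}. Downward windows are treated identically with the signs of $x,y,u,v$ reversed.

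In the approach, $u_i\le-(1-a)/2$, so Eq.~\eqref{v} keeps $v_i$ positive. Tracking then gives $x_i+1=O(\rho)$ and $\epsilon v_i=O(\rho^2)$. The flight starts at $t_*+o(1)$, when $y_i=-2/3+o(1)$. Thus $\epsilon v_i$ has a positive lower bound in flight, and the flight lasts $O_\rho(\epsilon)$. In the landing $b_i\le-5/4$, so $v_i$ decays to $O(1)$ at a rate of order $1/\epsilon$. By the averaging rule $v_i=O_\rho(1)$ at quiet times, and altogether $\int|v_i|\,dt=O_\rho(1)$.

\emph{Equations for the variation.} In flight, where $u_i$ vanishes, we redefine $\alpha_i=\xi_i/v_i$, so that $\chi_i=0$. With either definition put $q_i=g_i-\alpha_ih_i$, that is,
\begin{equation}
q_i=\kappa\sum_jc_{ij}[(\alpha_j-\alpha_i)v_j+\chi_j]+\kappa\vartheta J_i.
\label{q}
\end{equation}
We drop the index $i$ and set $W=\xi u-\eta v$ and $\zeta=-W/v$. Outside flights $|u|\ge(1-a)/2$ and $W=u\chi$, and differentiation gives
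\begin{equation}
\epsilon\dot W=bW+uq,\qquad\dot\alpha=W/u^2.
\label{W}
\end{equation}
In the approach this is equivalent to
\begin{equation}
\epsilon v\dot\zeta=(u-h)\zeta-uq,\qquad d\alpha=\zeta\,d(1/u).
\label{zeta}
\end{equation}
In flight we have instead
\begin{equation}
\epsilon v\dot\alpha=q-\zeta,\qquad\dot\zeta=-u\dot\alpha.
\label{fl}
\end{equation}
The change of definition adds $-\zeta/u$ to $\alpha$ at the start of a flight and $+\zeta/u$ at its end.

\emph{Bounds.} Suppose provisionally that $|\alpha|\le2$ and $|\chi|\le\epsilon^{-1/2}$, and go through the windows in order. Equation~\eqref{q} gives $q=O(\kappa/\epsilon)$. By Eq.~\eqref{W}, quiet nodes then have $\chi=O_\rho(\mu/\epsilon)$, which is bounded. Between windows all $v_j$ and $\chi_j$ are bounded, so $q=O_\rho(\kappa)$. Hence $\chi=O_\rho(\mu)$ at the start of each window and at $t_1$.

During a window of $i$, its neighbours stay away from their folds by a margin independent of $\rho$. Their $v_j$ and $\chi_j$ are therefore $O(1)$, and $q_i=O(\kappa)$ throughout the window.

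In the approach, Eq.~\eqref{zeta} makes $\zeta$ an average of its initial value, which is $O_\rho(\mu)$, and of past values of $q[1+o(1)]$. The initial value is forgotten in a time $o(1)$, because $v$ is bounded early in the window. The monotone function $1/u$ changes by $O(\rho)$, so $\alpha$ changes by $O(\rho\kappa)+o(\mu)$.

In flight, Eq.~\eqref{fl} changes $\alpha$ and $\zeta$ by $O_\rho(\epsilon\mu)$. Let $\zeta_*=O(\kappa)+o(\mu)$ be the final value of $\zeta$.

In the landing, $\widetilde W=W+\zeta_*v$ starts from zero and obeys
\[
\epsilon\dot{\widetilde W}=b\widetilde W+uq+\zeta_*(h-u).
\]
Thus $\widetilde W=O(\kappa)+o(\mu)$, while $d\alpha=\zeta_*\,d(1/u)+\widetilde Wu^{-2}dt$.

Adding the three stages and the two changes of definition, we find that across the window
\begin{equation}
\Delta\alpha=\zeta_*\,[1/U]+O(\rho\kappa)+o(\mu).
\label{win}
\end{equation}
Moreover $\chi=O_\rho(\mu/\epsilon)$ within the window and $\chi=O_\rho(\mu)$ at its end. On quiet intervals $\int|q|=O_\rho(\kappa)$, so $\int|W|=O_\rho(\mu)$. Hence $\alpha=\alpha(0)+O_\rho(\mu)$ and $\chi$ is bounded, and the provisional bounds are never reached. We also have $\int|\chi_j|\,dt=O_\rho(\mu)$ for every $j$.

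\emph{The leading term.} During an approach of $i$, every node has $\epsilon v=O(\rho^2)$. Each neighbour $j$ then has $h_j,q_j=O(\rho^2)$. The averaging rule gives $v_j=\dot X(t_*+\phi_j)+O(\rho^2)$ and $\chi_j=O(\rho^2)$. So $q_i/\kappa$ is constant up to $O(\rho)$ in the approach, and
\begin{align*}
\zeta_*={}&\kappa\sum_jc_{ij}\big\{[\alpha_j(0)-\alpha_i(0)]\dot X(t_*+\phi_j)\\
&+\vartheta[X(t_*+\phi_j)-X(t_*^-+\phi_i)]\big\}+O(\rho\kappa)+o(\mu).
\end{align*}
In Eq.~\eqref{win} this produces the atoms of Eqs.~\eqref{H} and \eqref{Hp}.

On quiet intervals,
\[
\dot\alpha=-\frac q{bu}+\frac{\epsilon\dot W}{bu^2}.
\]
After integration by parts, the last term contributes $O(\epsilon|\chi(0)|)+O_\rho(\epsilon\mu)$. In the first term, $-1/(bu)\to Z(t+\phi_i)$ uniformly. The measures $v_j\,dt$ have bounded variation and converge weakly to $dX(t+\phi_j)$. Equation~\eqref{q} therefore yields the integrals against $Z$ in Eqs.~\eqref{H} and \eqref{Hp}, except for the parts inside the windows of $i$, which are $O(\rho)$. Letting $\rho\to0$ proves Eq.~\eqref{est}.

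\emph{Periodic solutions.} For positive fractions $\nu_l$ with sum one, put
\[
F_l=\sum_{m\ne l}\nu_mH(\phi_m-\phi_l),\qquad M_{lm}=\frac{\partial F_l}{\partial\phi_m}.
\]
We call regular phases a \emph{stable locking} if all $F_l$ are equal, all $M_{ll}$ are negative, and $M$ has a simple zero eigenvalue with its other eigenvalues in the open left half plane. Assume this, let $n_l/N\to\nu_l$, and choose the time origin away from the jumps.

Write the state of cluster $l$ as $\gamma_\epsilon(\theta_l)+(r_l,0)$, and evolve for a time $t_1=T_\epsilon+\kappa\omega$. Without coupling and with $r=0$, the result is exactly $(\theta_l+\kappa\omega,0)$. Raise the coupling from $0$ to $\kappa$ at fixed $t_1$. By Eq.~\eqref{est} with $\vartheta=1$, this adds $\kappa[F_l(\theta)+o(1)]$ to $\theta_l$ and at most $C_1\kappa$ to $|r_l|$. Then allow initial values $|r|\le(C_1+1)\kappa$. By Eq.~\eqref{est} their effect is $O(\epsilon\kappa)$. The evolution thus maps this box of $r$ into itself, and
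\[
\theta_l\mapsto\theta_l+\kappa[\omega+F_l(\theta)+o(1)].
\]

Fix $\theta_1=\phi_1$ and put $\Xi=(\theta_2,\dots,\theta_k,\omega)$. The function $\Phi=(\omega+F_l)_l$ vanishes at the locking. Its Jacobian $\mathcal L$ there is invertible, because the constant vector spans the kernel of $M$ and is not in its range. Hence the map $\Xi\mapsto\Xi-\mathcal L^{-1}[\Phi+o(1)]$, formed with the actual phase increments, sends any sufficiently small fixed ball about that zero into itself. Brouwer's theorem on the product of the ball and the box gives a periodic cluster solution with phases as close to $\phi$ as we wish.

\emph{Stability.} As usual for clusters \cite{Okuda}, variations split into those constant on each part and those with zero sum on a single part. By Eq.~\eqref{est}, each resulting block of the monodromy matrix in the variables $(\alpha,\chi)$ is
\[
\begin{pmatrix}I+\kappa M'+o(\kappa)&O(\epsilon)\\O(\kappa)&O(\epsilon)\end{pmatrix},
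\]
where $M'$ is $M$ or one of the numbers $M_{ll}$. Write a multiplier of modulus at least $1/2$ as $1+\kappa\sigma$. Eliminating $\chi$ gives $\det[\sigma-M'-o(1)]=0$, where the error is uniformly small and analytic in $\sigma$. So $\sigma$ is close to an eigenvalue of $M'$. By Rouch\'e's theorem exactly one root lies near zero, and it must be the root $\sigma=0$ due to time translation. All other multipliers lie inside the unit circle.

Distances within a cluster vanish, and distances between clusters are controlled by tracking. We have proved the following.

\textbf{Result 1.} \emph{Let $\phi$ be a stable locking for the fractions $\nu$. Let $\beta>0$ be smaller than the least distance between two of the points $\gamma(t+\phi_l)$, jump segments included. There is $\epsilon_0>0$, independent of $N$ and $K$, such that every complete $k$-partite graph with $|n_l/N-\nu_l|<\epsilon_0$ for all $l$ is a stable topology when $\epsilon<\epsilon_0$.}

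\section{Topological fixed points}
We first find the least distance between two neurons with a given phase lag. Let $d(\phi)$ be the infimum of $|\gamma(t+\phi)-\gamma(t)|$ over the times when neither jumps. Since $d(\phi)=d(T-\phi)$, we take $0<\phi\le T/2$. Let $a=0.95$.

Along the lower branch $|\dot x|$ increases with time and $|\dot y|$ decreases. Consider the arc of duration $\phi$ that ends at $p=1.2$. If it starts at $p\le1.5$, the mean values of $|\dot x|$ and $|\dot y|$ are at most $0.57$ and $0.41$. Otherwise it starts at $p\le1.8$, by Table~\ref{tab}, and the means are at most $0.49$ and $0.57$. In both cases
\begin{equation}
d(\phi)<0.76\,\phi.
\label{chord}
\end{equation}

Neurons on different branches are at least $2$ apart, and two on the upper branch are at least $(1+a)\phi$ apart. Therefore $d(\phi)$ is the shortest chord of a lower-branch arc of duration $\phi$. Both coordinates are monotone on this branch, so $d$ is strictly increasing.

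The jumps do not reduce this distance. If the other neuron is on the branch being left, the nearest point of the jump segment is its starting point. If it is on the opposite branch, it landed there at least $\phi$ earlier. On the upper branch its distance from the segment is then at least $(1+a)\phi$. On the lower branch it is at least $0.78\phi$, because $p$ falls below $1.5$ within a time $T/2$ of landing, so that the mean of $|\dot y|$ exceeds $1.041/(T/2)$.

These arguments rest on finitely many strict inequalities, so they hold for $a$ in an open interval $\mathcal A$ around $0.95$. For $a\in\mathcal A$ and $k\ge2$ we define
\begin{equation}
\beta_k=d(T/k)=\min_s|\Gamma(s+T/k)-\Gamma(s)|,
\label{beta}
\end{equation}
where $\Gamma=(-p,\,p^3/3-p)$ with $p=p(s)$, and $0\le s\le T-D-T/k$. These thresholds decrease strictly to zero.

Now let $\tau/T$ be irrational and $0<\beta<2$. Take any sequence of topological fixed points with $\epsilon\to0$, and select a fixed number of nodes in each. Move the time origin to a rewiring instant so late that the graph is constant and the selected nodes are close to $\gamma$. Along a subsequence they converge to $\gamma(t+\phi_i)$.

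The instants $n\tau$ are dense modulo $T$, and only finitely many of them are jump instants of the selected nodes. A linked pair therefore has $d(\phi_i-\phi_j)\ge\beta$. An unlinked pair has $\phi_i=\phi_j$ modulo $T$, since otherwise some instant would find the two on different branches, at distance at least $2$.

Suppose that $i,j$ and $j,l$ were unlinked while $i,l$ were linked. Then $\phi_i=\phi_l$, and $0=d(0)\ge\beta$, which is false. So for small $\epsilon$, being unlinked is an equivalence relation. Suppose next that $k+1$ nodes were pairwise linked. Two of their phases differ by at most $T/(k+1)$, which forces $\beta\le\beta_{k+1}$. This gives the classification.

\textbf{Result 2.} \emph{Let $a\in\mathcal A$, $0<\beta<2$, and let $\tau/T$ be irrational. For $\epsilon$ below a bound independent of $N$ and $K$, every topological fixed point is a complete multipartite graph. If $\beta>\beta_{k+1}$ it has at most $k$ parts. In particular, for $\beta>\beta_2$ only the empty graph remains.}

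For the converse, take $\nu_l=1/k$ and $\phi_l=lT/k$. All $F_l$ are then equal by symmetry. We call $k$ \emph{admissible} for $a$ if these phases are a stable locking. Their least distance is $\beta_k$, so for $\beta<\beta_k$ Result~1 applies to all complete $k$-partite graphs with nearly equal parts.

Complete multipartite graphs on labelled nodes correspond to partitions of the nodes. There are $k^N/k!+O((k-1)^N)$ partitions into at most $k$ parts. By Hoeffding's inequality, at least $(1-2ke^{-2\epsilon_0^2N})k^N/k!$ of them have $k$ parts with $|n_l/N-1/k|<\epsilon_0$. A stable topology is a fixed point for every $\tau$, so Result~2 applies to it. The upper and lower bounds therefore match.

\textbf{Result 3.} \emph{Let $k\ge2$ be admissible for $a\in\mathcal A$, and let $\beta_{k+1}<\beta<\beta_k$. There is $c>0$ such that, for all sufficiently small $\epsilon$ and uniformly in $0<KN\le\Lambda$, the number of stable topologies on $N$ labelled nodes is}
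\begin{equation}
\frac{k^N}{k!}\,\big[1+O(e^{-cN})\big].
\label{count}
\end{equation}
\emph{If $\tau/T$ is irrational, the same formula counts all topological fixed points. For $0<\beta\le\beta_{k+1}$ it is a lower bound.}

\section{Role of excitability and cluster sizes}
It remains to find the admissible $k$. For $D<\phi<T-D$, each neuron spikes while the other is on the lower branch. Put
\begin{align*}
P_1&=p(T-\phi),&P_2&=p(T-\phi-D),\\
P_3&=p(\phi),&P_4&=p(\phi-D),
\end{align*}
and $V_n=P_n-a$. Here $P_1,P_2$ locate the sender $X(t+\phi)$ when the receiver $X(t)$ jumps up and down. Likewise $P_3,P_4$ locate the receiver at the two jumps of the sender. On the lower branch $Z=-z(p)$, where
\[
z(p)=\frac1{(p^2-1)(p-a)}
\]
is decreasing and convex. Put $c_0=3/[(1+a)(2-a)]\le3/2$.

We bound Eq.~\eqref{Hp} from below on five consecutive pieces of the period.
\begin{enumerate}
\item From the end of the sender's spike until the receiver fires, $d(1/U)$ is negative with total $1/V_4-1/(1-a)$. The sender's speed is at most $w(P_1)$.
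\item On the receiver's upward jump and upper branch, $d(1/U)$ is positive with total $1/(1-a)+1/(1+a)$. The sender's speed is at least $w(P_1)$.
\item The receiver's downward jump gives $-c_0w(P_2)$.
\item The interval until the sender fires gives at least $-(P_2-1)z(P_3)$.
\item The sender's two jumps give $3z(P_4)-3z(P_3)$, and its upper branch gives at least $z(P_3)$.
\end{enumerate}
The terms in $1/(1-a)$ cancel, leaving
\begin{align}
H'(\phi)\ge{}&w(P_1)\Big(\frac1{V_4}+\frac1{1+a}\Big)+3[z(P_4)-z(P_3)]\nonumber\\
&+(2-P_2)z(P_3)-c_0w(P_2).
\label{low}
\end{align}

If $H'>0$ at all phase differences, then $M$ has positive off-diagonal entries and zero row sums. By the Perron-Frobenius theorem, equality of the $F_l$ is then enough for a stable locking.

\emph{Up to five clusters at $a=0.95$.} Put $G=D+s(1.04)=0.5311$, and let $D<\phi\le T-G$, so that $P_2\ge1.04$. Concavity of $p(s)$ gives $P_3-P_4\ge2-p(T-2D)>0.18$, and so $P_4<1.82$. The factor multiplying $w(P_1)$ in Eq.~\eqref{low} thus exceeds $1.662$. By convexity the second term is at least $3[z(1.82)-z(2)]>0.538$. Also $z(P_3)>0.317$ and $c_0<1.4653$.

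For $P_2$ in $[1.04,1.05]$, $[1.05,1.1]$ and $[1.1,2]$, Table~\ref{tab} gives $P_1\le1.35$, $1.4$ and $2$ respectively. The corresponding lower bounds from Eq.~\eqref{low} are
\begin{align*}
0.808+0.538+0.301-1.617&>0,\\
0.779+0.538+0.285-1.430&>0,\\
0.581+0.538+0-1.047&>0.
\end{align*}
Thus $H'>0$ on $(D,T-G]$. Since $G<T/5=0.5326$, the values $k=2,3,4,5$ are admissible.

\emph{Many clusters.} Let $\phi$ decrease to $D$, and put $P=p(\phi-D)$, which tends to $1$. This is $P_4$ for the lag $\phi$ and $P_2$ for the lag $T-\phi$. As $z(P)=w(P)/(P-a)^2$, Eq.~\eqref{low} gives
\begin{equation}
H'(\phi)+H'(-\phi)\ge w(P)\Big[\frac3{(P-a)^2}-c_0\Big]-O(1).
\label{res}
\end{equation}
The right side tends to $+\infty$, locally uniformly in $a$. Two clusters therefore lock tightly when one fires just after the spike of the other ends.

The duty cycle $D/T$ is analytic in $a$ and has the limits $1/2$ and $1/6$ at $a=0$ and $1$. It is thus not constant on any open interval $\mathcal A'\subset\mathcal A$. For every large $k$, the interior of its range on $\mathcal A'$ contains a reduced fraction $m/k$. Indeed, by inclusion and exclusion an interval of length $\ell$ contains $\ell\varphi(k)+O(2^{n(k)})$ such fractions. Here $\varphi$ is Euler's function, $n(k)$ counts the prime divisors of $k$, and $2^{n(k)}=o(\varphi(k))$.

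Let $a$ approach a point of $\mathcal A'$ where $D/T=m/k$, through values with $D/T<m/k$. The evenly spaced phases are regular, and $M$ is circulant. Writing $H'_r=H'(rT/k)$, its diagonal entries and eigenvalues satisfy
\begin{align*}
M_{ll}&=-\frac1k\sum_{r=1}^{k-1}H'_r,\\
\operatorname{Re}\sigma_j&=-\frac1k\sum_{r=1}^{k-1}H'_r\Big(1-\cos\frac{2\pi rj}k\Big).
\end{align*}
By Eq.~\eqref{res}, $H'_m+H'_{k-m}\to+\infty$, while all other $H'_r$ stay bounded. Since $m$ and $k$ are coprime, $\cos(2\pi mj/k)<1$ for $1\le j<k$. Hence $M_{ll}$ and all these $\operatorname{Re}\sigma_j$ become negative. Admissibility is an open condition on $a$, and we obtain the following.

\textbf{Result 4.} \emph{The values $k=2,3,4,5$ are admissible at $a=0.95$. Every open subinterval of $\mathcal A$ contains, for each sufficiently large $k$, a nonempty open set of $a$ for which $k$ is admissible. In all these cases the threshold $\beta_k$ is sharp and Eq.~\eqref{count} holds.}

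\emph{Unequal clusters.} Here we need $H$ itself. Integration by parts in Eq.~\eqref{H} gives
\[
H(\phi)=-S-\oint\frac{dX(t+\phi)}{U(t)},
\]
where
\[
S=\oint U(t^-)\,d\frac1U=\ln\frac{4-a^2}{1-a^2}-\frac{12}{4-a^2}.
\]
We use the same five pieces. The first contributes
\[
E=\int_1^{P_4}w\big(p(s(P)+T-\phi)\big)\,dR(P),
\]
where $dR=(P^2-1)(P-a)^{-2}dP$, that is,
\[
R(P)=P-2-a+2a\ln\frac{P-a}{1-a}+\frac{1-a^2}{P-a}.
\]
The second lies between $-(P_1-P_2)/(1+a)$ and $0$, the third vanishes, and the fourth lies between $0$ and $1/V_3$. In the fifth, the jumps give $3/V_3-3/V_4$ and the upper branch gives a value between $-1/V_4$ and $-1/V_3$. Therefore
\begin{align}
H&\le-S+\frac3{V_3}-\frac3{V_4}+E,\nonumber\\
H&\ge-S+\frac3{V_3}-\frac4{V_4}+E-\frac{P_1-P_2}{1+a}.
\label{Hb}
\end{align}

At $a=0.95$ we have $S=-0.4156$. For $\phi=G$ we have $V_3>0.35$, $V_4=0.09$ and $E<R(1.04)<0.3$, so $H(G)<0$. For $\phi=T-G$ we have $V_3\le1.05$, $P_4>1.8$ and $P_1-P_2<0.31$. The speed in $E$ is at least $w(2)=0.35$, and at least $w(1.5)=0.44$ when $P\le1.2$. With $R(1.8)=4.348$ and $R(1.2)=1.698$ this gives $E>1.67$, and so
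\[
H(T-G)>0.415+2.857-4.706+1.67-0.16>0.
\]
For any positive fractions, $\nu_2H(\phi)-\nu_1H(T-\phi)$ therefore vanishes somewhere in $(G,T-G)$. This zero is a stable locking of two clusters.

Among lower-branch arcs of a given duration, the change in $x$ is least for the arc starting at $p=2$, and the change in $y$ is least for the arc ending at the fold. For duration $D$ these changes exceed $0.18$ and $0.099$. Hence $d(D)>0.2$, and Result~1 applies for $\beta\le0.2$.

For three to five parts of arbitrary sizes we let $a\to1$. Put $e=1-a$ and $L=\ln(1/e)$, and now take $G=D+s(1+3e)$. Then $D,G\to1/2$, $T\to3$ and $p(T-2D)\to\sqrt8-1$. On $(D,T-G]$ we have $c_0w(P_2)<1$, while the first two terms of Eq.~\eqref{low} eventually exceed $0.56$ and $0.54$. Thus $H'>0$ there. Since $S$ and $E$ are $O(L)$, Eq.~\eqref{Hb} gives
\begin{align*}
H(G)&\le-3/(4e)+O(L),\\
H&\le O(L)\quad\text{on }[G,T-G],\\
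H&\ge-O(L)\quad\text{on }[T/5,T-G].
\end{align*}

Let $2\le k\le5$, and let the cyclic gaps $G_l=\phi_{l+1}-\phi_l$ range over the simplex $G_l\ge G$, $\sum G_l=T$. We use the standard projection argument for variational inequalities \cite{HS}. The map that subtracts $(F_l)$ from $(G_l)$ and projects back onto the simplex has a fixed point. At that point $F_l\ge F_m$ whenever $G_m>G$.

The largest gap has $G_m\ge T/5>G$, so $F_m\ge-O(L)$. A gap $G_l=G$ would give $F_l\le-3\nu_{l+1}/(4e)+O(L)$. This is impossible when $eL$ is less than a small constant times $\min_l\nu_l$. Hence all gaps exceed $G$ and all $F_l$ are equal.

Two of these clusters on the lower branch differ in $x$ by at least $2-p(T-2D)$, which tends to $3-\sqrt8>0.17$. When a cluster jumps down, each of the others has been on the lower branch for longer than $D$, and its $y$ has fallen by more than $0.17$. The remaining configurations give no smaller distance. Result~1 now yields our last statement.

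\textbf{Result 5.} \emph{Fix $N$ and $K$. At $a=0.95$ and $0<\beta\le0.2$, all complete bipartite graphs on $N$ nodes are stable topologies for sufficiently small $\epsilon$. There are also absolute constants $a_0<1$ and $c>0$ with the following property. If $a_0<a<1$, $(1-a)\ln[1/(1-a)]<c/N$ and $0<\beta\le0.17$, then all complete multipartite graphs on $N$ nodes with two to five parts are stable topologies for sufficiently small $\epsilon$.}

Finally we locate the largest threshold at $a=0.95$. An arc of duration $T/2$ ending at the fold starts between $p=1.69$ and $1.70$, and one starting at $p=2$ ends below $1.5$. The comparison of arcs used above gives
\[
0.76<\beta_2<0.93 .
\]
Thus clustered fixed points cease to exist at a threshold between the upper end $0.7$ of the optimal range found in Ref.~\cite{RA} and the value $1$ at which switching was reported there.

\section{Conclusions}
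For well separated time scales and non-resonant rewiring, the distance rule sustains only complete multipartite graphs of spiking neurons, and the chords in Eq.~\eqref{beta} limit the number of parts. At $a=0.95$, Eq.~\eqref{chord} gives $\beta_6<0.34$. Our results therefore determine the asymptotic number of topological fixed points for every $\beta$ in $[0.34,2)$ other than the thresholds themselves. As $\beta$ falls through $\beta_2,\dots,\beta_5$, this number rises from one to $2^N/2$, $3^N/6$, $4^N/24$ and $5^N/120$. For ten neurons at $\beta=0.2$, the stable topologies include the 945 graphs with five clusters of two. Small changes of $a$ produce arbitrarily many clusters, through a resonance between the spike duration and the spacing of the clusters.

The bounds on $\epsilon$ are not explicit, so we do not claim that they include the simulated value $0.01$, and the comparison with Ref.~\cite{RA} is qualitative. The limit of large $N$ is taken with $KN$ bounded. Very unequal graphs with three or more parts are obtained for $a$ near $1$, and we have not established them at $a=0.95$. We have also not estimated basin volumes, which determine how often each topology is reached from random initial states.

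\end{document}
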